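\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Third differences and the positive Witt algebra]{Third differences and maps from the enveloping algebra of the positive Witt algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sierra and Walton found the kernels and images of a family of homomorphisms from the enveloping algebra of the positive Witt algebra to Artin--Schelter regular algebras. We give a short proof of their theorem, with the same generators for the kernels. It uses no computer calculation, syzygies, geometry or $\mf{sl}_2$-theory. The main step is an induction showing that one relation forces $e_ie_{n-i}$ to be a quadratic function of $i$.
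\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Throughout, $\kk$ denotes a field of characteristic zero. The purpose of this note is to reprove the main theorem of Sierra and Walton \cite{SW16} by elementary means. We first introduce the algebras and maps involved.

\begin{definition}[$W$, $W_+$, $U$]
The \emph{Witt algebra} $W$ has basis $\{e_n\}_{n\in\ZZ}$, with $[e_i,e_j]=(j-i)e_{i+j}$. The \emph{positive Witt algebra} $W_+$ is the span of the $e_n$ with $n\geq1$. We write $U=U(W_+)$ for its enveloping algebra, graded by $\deg e_n=n$.
\end{definition}

\begin{notation}[$S$, $R$]
With all generators in degree 1, put
\begin{align*}
S&=\kk\langle u,v,w\rangle/(uv-vu-v^2,\ uw-wu-vw,\ vw-wv),\\
R&=\kk\langle u,v\rangle/(uv-vu-v^2).
\end{align*}
\end{notation}

\begin{definition}[$\phi$, $\lambda_a$, $A(a)$]\label{def:maps}
For $a\in\kk$, the homomorphisms $\phi:U\to S$ and $\lambda_a:U\to R$ are given by
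\[
\phi(e_n)=(u-(n-1)w)v^{n-1},\qquad \lambda_a(e_n)=(u-(n-1)av)v^{n-1}.
\]
They exist by Lemma~\ref{lem:product}. We put $A(a)=\lambda_a(U)$.
\end{definition}

The kernels are described using the following elements. In \cite[Proposition~2.8]{SW16}, the element $g$ is called $h_2$.

\begin{notation}[$p$, $g$, $h_1$, $h_3$]\label{not:gens}
In $U$, set
\begin{align*}
p&=e_1e_3-e_2^2-e_4,\\
g&=e_1e_5-4e_2e_4+3e_3^2+2e_6,\\
h_1&=e_1e_2^2-e_1^2e_3-2ae_2e_3+(1+2a)e_1e_4-(a^2+a)e_5,\\
h_3&=4e_1^3e_3-4e_1^2e_2^2-4e_2^3+(20a^2+14a-7)e_3^2\\
&\qquad-(16a^2+18a+5)e_1e_5+(16a^3+36a^2+16a-2)e_6.
\end{align*}
\end{notation}

Here is the result to be proved, which is \cite[Theorem~0.6]{SW16}.

\begin{theorem}[Sierra--Walton]\label{thm:main}
Let $a\in\kk$.
\begin{enumerate}
\item[(a)] \textnormal{[Propositions~\ref{prop:ker01}, \ref{prop:kera}]} If $a=0,1$, then $\ker\lambda_a=(p)$. Otherwise, $\ker\lambda_a=(h_1,g,h_3)$.
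\item[(b)] \textnormal{[Propositions~\ref{prop:image}, \ref{prop:noeth}]} We have $A(0)=\kk+uR$ and $A(1)=\kk+Ru$, while $A(a)\supseteq R_{\geq4}$ if $a\neq0,1$. Every $A(a)$ is left and right noetherian.
\item[(c)] \textnormal{[Theorem~\ref{thm:phi}]} We have $\ker\phi=(g)$.
\end{enumerate}
\end{theorem}

For completeness we also prove the application made in \cite[Theorems~0.7 and~0.8]{SW16}. Its last assertion first appeared in \cite{SW14}.

\begin{theorem}[Sierra--Walton]\label{thm:app}
The ideal $\ker\lambda_0=\ker\lambda_1$ of $U$ is not finitely generated on either side. The same holds for the extensions of $\lambda_0$ and $\lambda_1$ to $U(W)$. Hence the enveloping algebras of $W_+$, $W$ and the Virasoro algebra are not noetherian on either side.
\end{theorem}

Let us compare our argument with earlier ones. In \cite{SW16}, the three kinds of kernel are found separately, each from the syzygies of the corresponding image. That proof uses a presentation of $W_+$, Hilbert series, points of a weighted projective plane, and several Maple routines. The noetherian property of $A(0)$ and $A(1)$ is quoted there from \cite{SZ}.

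For $W$ and for $W_{\geq-1}=\kk[t]\partial_t$, the corresponding kernels were found earlier by Conley and Martin \cite{CM07}. Conley and Goode \cite{CG} gave a more efficient proof for $W_{\geq-1}$, and Pham and Timmins \cite{PT} extended it to the higher orbit homomorphisms. These arguments use the subalgebra $\mf{sl}_2=\kk\{e_{-1},e_0,e_1\}$, which $W_+$ does not contain. As noted at the end of \cite[Section~5]{SW16}, it follows from \cite{CM07} that $g$ generates the kernel of $\phi$ on $U(W)$. That deduction uses $\ad e_{-1}$, and does not by itself show that $g$ generates the kernel on $U$.

We prove part (c) first. The element $\phi(e_ie_{n-i})$ is quadratic in $i$, so $\phi$ kills the third differences of the sequence $(e_ie_{n-i})_i$. One of these differences is $g$, and a short induction puts all the others in $(g)$. This gives a spanning set for $U/(g)$ whose images have distinct leading monomials. Once (c) is known, congruences modulo $g$ can be read off from polynomials in two variables, and (a) follows quickly. The proof of (b) is direct and independent of (a) and (c).

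Several ingredients are borrowed. The third differences are among the \emph{differentiators} of Billig and Futorny \cite{BF}, and the commutator formulas of Lemma~\ref{lem:ad} appear in \cite[Section~2]{PT}. The plan of proving (c) by a monomial basis follows \cite[Sections~3 and~7]{CG}, with $e_1,e_2$ in the roles of $e_{-1},e_0$. What replaces the $\mf{sl}_2$-theory of \cite{CG} is Lemma~\ref{lem:key}; like the step operator used in \cite{CG,PT}, it plays $\ad e_2$ against $\ad e_1$. Quadratic elements over $W_+$ are also studied in \cite{PS}. Our coordinates are a dehomogenized form of the Zhang twist in \cite{SW16}, and are used in \cite{ST} as well. Finally, the proof of Theorem~\ref{thm:app} is a compressed version of the one in \cite{SW16}.

None of these results is assumed below; the only theorem about $U$ that we use is the Poincar\'e--Birkhoff--Witt (PBW) theorem. Parentheses denote two-sided ideals, and subscripts on graded spaces denote homogeneous components. Section~\ref{sec:prelim} sets up coordinates. Section~\ref{sec:phi} proves Theorem~\ref{thm:main}(c), Section~\ref{sec:lambda} proves parts (a) and (b), and Section~\ref{sec:app} proves Theorem~\ref{thm:app}.

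\section{Preliminaries}\label{sec:prelim}

We will compute inside a single skew Laurent ring.

\begin{notation}[$T$]
Let $T=\bigoplus_{n\in\ZZ}\kk[x,z]v^n$, with multiplication determined by $vF(x,z)=F(x-1,z)v$. This is a graded domain in which $z$ is central. We call $F$ the \emph{coefficient} of the homogeneous element $Fv^n$.
\end{notation}

\begin{lemma}
Setting $u=xv$ and $w=zv$ identifies $S$ and $R$ with graded subalgebras of $T$. Moreover, $R_n=\{F(x)v^n\mid\deg F\leq n\}$.
\end{lemma}

\begin{proof}
The defining relations hold in $T$. They show that $S$ is spanned by the monomials $u^iv^jw^k$, and $R$ by those with $k=0$. The images
\[
x(x-1)\cdots(x-i+1)\,z^kv^{i+j+k}
\]
of these monomials are linearly independent, and both claims follow.
\end{proof}

In these coordinates, Definition~\ref{def:maps} reads
\begin{equation}\label{eq:phi}
\phi(e_n)=(x-(n-1)z)v^n,
\end{equation}
and $\lambda_a$ is obtained from $\phi$ by setting $z=a$. Formula \eqref{eq:phi} makes sense for all $n\in\ZZ$.

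\begin{lemma}\label{lem:product}
If $i,j\in\ZZ$ and $n=i+j$, then
\begin{equation}\label{eq:product}
\phi(e_i)\phi(e_j)=\phi(e_1)\phi(e_{n-1})-(i-1)\phi(e_n)-(i-1)(j-1)z(1-z)v^n.
\end{equation}
Consequently, $\phi$ and $\lambda_a$ define graded homomorphisms $U(W)\to T$. These restrict to the maps of Definition~\ref{def:maps}.
\end{lemma}

\begin{proof}
On coefficients, \eqref{eq:product} is the identity
\begin{multline*}
(x-(i-1)z)(x-i-(j-1)z)\\
=x(x-1-(n-2)z)-(i-1)(x-(n-1)z)-(i-1)(j-1)z(1-z).
\end{multline*}
Exchanging $i$ and $j$ in \eqref{eq:product} and subtracting gives $[\phi(e_i),\phi(e_j)]=(j-i)\phi(e_n)$. Since $z$ is central, we may specialize it to $a$.
\end{proof}

\begin{notation}[$p_n$]
For $n\geq4$, let $p_n=(e_1e_{n-1}-e_2e_{n-2}-e_n)/(n-3)\in U$. Thus $p_4=p$.
\end{notation}

Taking $i=2$ in \eqref{eq:product}, we find
\begin{equation}\label{eq:pn}
\phi(p_n)=z(1-z)v^n,\qquad\text{and hence}\qquad[\phi(e_k),\phi(p_n)]=n\,\phi(p_{n+k})\quad(k\geq1).
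\end{equation}

We end this section with two symmetries. Let $\theta$ be the anti-automorphism of $U$, or of $U(W)$, with $\theta(e_n)=-e_n$.

\begin{lemma}\label{lem:sym}
On both $U$ and $U(W)$, we have $\ker\lambda_0=\ker\lambda_1$ and $\theta(\ker\lambda_a)=\ker\lambda_{1-a}$. In particular, $A(0)\cong A(1)$ and $A(a)^{\mathrm{op}}\cong A(1-a)$.
\end{lemma}

\begin{proof}
Since $\lambda_0(e_n)=uv^{n-1}$ and $\lambda_1(e_n)=v^{n-1}u$, we have $\lambda_0(f)u=u\lambda_1(f)$ for all $f$. As $T$ is a domain, the first claim follows. For the second, let $\iota$ be the anti-automorphism of $T$ that fixes $v$ and $z$ and sends $x$ to $-1-x$. Then
\[
\iota\lambda_a(e_n)=v^n(-1-x-(n-1)a)=-\lambda_{1-a}(e_n),
\]
so $\iota\lambda_a=\lambda_{1-a}\theta$.
\end{proof}

\section{The kernel of $\phi$}\label{sec:phi}

In this section we prove Theorem~\ref{thm:main}(c).

\begin{notation}[$\omega_{i,j}$]
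For $i,j\geq1$, let
\[
\omega_{i,j}=e_ie_{j+3}-3e_{i+1}e_{j+2}+3e_{i+2}e_{j+1}-e_{i+3}e_j.
\]
\end{notation}

Up to sign, the $\omega_{i,j}$ of degree $n$ are the third differences of the sequence $(e_ie_{n-i})_{1\leq i\leq n-1}$. The relations of $W_+$ give
\begin{equation}\label{eq:base}
\omega_{1,1}=[e_1,e_4]-3[e_2,e_3]=0,\qquad\omega_{1,2}=g,\qquad\omega_{2,2}=[e_2,e_5]-3[e_3,e_4]=0.
\end{equation}

\begin{lemma}\label{lem:ad}
For all $i,j\geq1$,
\begin{align*}
[e_1,\omega_{i,j}]&=(i+2)\omega_{i+1,j}+(j+2)\omega_{i,j+1},\\
[e_2,\omega_{i,j}]&=(i+1)\omega_{i+2,j}+3\omega_{i+1,j+1}+(j+1)\omega_{i,j+2}.
\end{align*}
\end{lemma}

\begin{proof}
Consider the linear map $st\,\kk[s,t]\to U$ with $s^it^j\mapsto e_ie_j$. It sends $s^it^j(t-s)^3$ to $\omega_{i,j}$. Since $[e_k,e_ie_j]=(i-k)e_{i+k}e_j+(j-k)e_ie_{j+k}$, it intertwines $D_k-k(s^k+t^k)$ with $\ad e_k$, where $D_k=s^{k+1}\partial_s+t^{k+1}\partial_t$. Now $D_k(t-s)=(t-s)\sum_{l=0}^ks^lt^{k-l}$, so the Leibniz rule gives
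\[
[e_k,\omega_{i,j}]=(i-k)\omega_{i+k,j}+(j-k)\omega_{i,j+k}+3\sum_{l=0}^k\omega_{i+l,j+k-l}.
\]
Take $k=1,2$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
Every $\omega_{i,j}$ lies in $(g)$.
\end{lemma}

\begin{proof}
We induct on $m=i+j$. By the first formula of Lemma~\ref{lem:ad} and the inductive hypothesis, consecutive terms of $\omega_{1,m-1},\omega_{2,m-2},\dots,\omega_{m-1,1}$ are nonzero multiples of each other modulo $(g)$. So it is enough to find one term in $(g)$. For $m=2,3,4$, use \eqref{eq:base}. For $m\geq5$, put $j=m-3\geq2$. By Lemma~\ref{lem:ad} and induction, $(g)$ contains
\begin{align*}
[e_1,\omega_{2,j}]&=4\omega_{3,j}+(j+2)\omega_{2,j+1},\\
[e_1,\omega_{1,j+1}]&=3\omega_{2,j+1}+(j+3)\omega_{1,j+2},\\
[e_2,\omega_{1,j}]&=2\omega_{3,j}+3\omega_{2,j+1}+(j+1)\omega_{1,j+2}.
\end{align*}
Multiply these by $j+3$, $2(j+1)$ and $-2(j+3)$ respectively, and add. The result is $(j-1)(j+6)\,\omega_{2,j+1}$, so $\omega_{2,j+1}\in(g)$.
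\end{proof}

\begin{theorem}\label{thm:phi}
We have $\ker\phi=(g)$. A basis of $U/(g)$ is given by the monomials
\begin{equation}\label{eq:basis}
e_1^i\quad\text{and}\quad e_1^ie_2^je_n\qquad(i,j\geq0,\ n\geq2).
\end{equation}
\end{theorem}

\begin{proof}
For fixed $n$, the right side of \eqref{eq:product} is quadratic in $i$. Its third differences vanish, so $g=\omega_{1,2}\in\ker\phi$. It therefore suffices to show that the monomials \eqref{eq:basis} span $U/(g)$ and have linearly independent images under $\phi$.

\emph{Spanning.} Fix $n\geq6$. By Lemma~\ref{lem:key}, the sequence $(e_ie_{n-i})_{1\leq i\leq n-1}$ in $U/(g)$ is a polynomial in $i$ of degree at most 2. Each of its terms is thus a linear combination of the terms with $i=1,2,n-1$. Since $e_{n-1}e_1=e_1e_{n-1}-(n-2)e_n$, we obtain
\[
e_ie_{n-i}\in\kk e_1e_{n-1}+\kk e_2e_{n-2}+\kk e_n+(g).
\]
A PBW monomial $e_{i_1}\cdots e_{i_l}$ with $i_1\leq\dots\leq i_l$ that is not listed in \eqref{eq:basis} has $i_{l-1},i_l\geq3$. Rewrite its last two factors as above, and reorder. Modulo $(g)$, we get a combination of shorter PBW monomials and of PBW monomials of length $l$ with fewer indices $\geq3$. Spanning follows by induction on the length and then on the number of such indices.

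\emph{Independence.} We may work in a fixed degree $d$. Order the monomials of $\kk[x,z]$ lexicographically, with $z>x$. By \eqref{eq:phi}, the coefficient of $\phi(e_1^ie_2^je_n)$ is a product of $i$ factors $x-c$ and $j+1$ factors $x-c-mz$, for various integers $c$ and $m\geq1$. So its leading monomial is $x^iz^{j+1}$. The coefficient of $\phi(e_1^d)$ has leading monomial $x^d$. Since $i$ and $j$ determine $n=d-i-2j$, distinct elements of \eqref{eq:basis} of degree $d$ give distinct leading monomials.
\end{proof}

\section{The images and kernels of the maps $\lambda_a$}\label{sec:lambda}

We now prove Theorem~\ref{thm:main}(b), and then Theorem~\ref{thm:main}(a). Both proofs use the same two subspaces of $U$.

\begin{notation}[$C$, $P$]
Let $C$ be the span of $1$ and the $e_1^ie_n$ with $i\geq0$ and $n\geq1$. Let $P$ be the span of the $p_n$ with $n\geq4$.
\end{notation}

\begin{proposition}\label{prop:image}
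The map $\lambda_a$ is injective on $C$, and is injective on $C+P$ if $a\neq0,1$. We have $A(0)=\kk+uR$ and $A(1)=\kk+Ru$, and $A(a)\supseteq R_{\geq4}$ if $a\neq0,1$.
\end{proposition}

\begin{proof}
For $d\geq1$, the space $C_d$ is spanned by $e_d,e_1e_{d-1},\dots,e_1^d$. The coefficients of their images under $\lambda_a$ are polynomials in $x$ of degrees $1,2,\dots,d$. For $d\geq4$ we also have $\lambda_a(p_d)=a(1-a)v^d$, by \eqref{eq:pn}. This proves the injectivity statements, and shows that $A(a)_d=R_d$ if $d\geq4$ and $a\neq0,1$.

Since $\lambda_0(e_n)=uv^{n-1}$ and $\lambda_1(e_n)=v^{n-1}u$, we have $A(0)\subseteq\kk+uR$ and $A(1)\subseteq\kk+Ru$. Equality holds because $uR_{d-1}$, $R_{d-1}u$ and $\lambda_a(C_d)$ all have dimension $d$.
\end{proof}

\begin{proposition}\label{prop:noeth}
Every $A(a)$ is left and right noetherian.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:sym}, it is enough to prove that $A=A(a)$ is right noetherian when $a\neq1$. As $A$ is $\NN$-graded, the usual leading-term argument reduces this to showing that each nonzero graded right ideal $I$ is finitely generated. Choose $0\neq f=F(x)v^m\in I$.

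For $d\geq5$, Proposition~\ref{prop:image} gives $\dim A_d=\dim A_{d-1}+1$, so $A_{d-1}u$ is a hyperplane in $A_d$. Since $v^{d-1}u=(x-d+1)v^d$, the coefficient of any element of this hyperplane vanishes at $x=d-1$. On the other hand, for $d>m$ the coefficient of
\[
f\lambda_a(e_{d-m})=F(x)\bigl(x-m-(d-m-1)a\bigr)v^d
\]
takes the value $F(d-1)(d-m-1)(1-a)$ at $x=d-1$. This is nonzero for $d\gg0$. Hence $A_d=A_{d-1}u+(fA)_d$ for $d\gg0$, and $A/fA$ is a finitely generated right $\kk[u]$-module. So is its submodule $I/fA$. Thus $I$ is finitely generated over $A$.
\end{proof}

We turn to the kernels. Write $\equiv$ for congruence modulo $(g)$. By Theorem~\ref{thm:phi}, equations \eqref{eq:product} and \eqref{eq:pn} become
\begin{align}
e_ie_j&\equiv e_1e_{i+j-1}-(i-1)e_{i+j}-(i-1)(j-1)p_{i+j},\label{eq:red}\\
[e_k,p_n]&\equiv n\,p_{n+k},\label{eq:shift}
\end{align}
for $i,j,k\geq1$ and $n\geq4$. The last term of \eqref{eq:red} is absent if $i=1$ or $j=1$.

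\begin{lemma}\label{lem:span}
Let $J$ be an ideal of $U$ containing $g$. If $e_kp_n\in C+P+J$ for all $k\geq1$ and $n\geq4$, then $U=C+P+J$.
\end{lemma}

\begin{proof}
Put $M=C+P+J$. Since $e_1C\subseteq C$ and $e_1P\subseteq M$, we have $e_1M\subseteq M$. So \eqref{eq:red} gives $e_1^ie_ne_k\in e_1^iM\subseteq M$, while \eqref{eq:shift} and the hypothesis give $p_ne_k\in M$. Thus $M$ is a right ideal, and it contains $1$.
\end{proof}

\begin{proposition}\label{prop:ker01}
If $a=0,1$, then $\ker\lambda_a=(p)$.
\end{proposition}

\begin{proof}
By \eqref{eq:pn}, $\lambda_a(p)=0$. In $U$ we have
\begin{align*}
[e_1,p]&=2e_1e_4-2e_2e_3-2e_5,\\
[e_1,[e_1,p]]&=6e_1e_5-4e_2e_4-2e_3^2-8e_6,\\
[e_2,p]&=e_1e_5-e_3^2-2e_6.
\end{align*}
Hence $g=[e_1,[e_1,p]]-5[e_2,p]\in(p)$. Now \eqref{eq:shift} gives $P\subseteq(p)$, and Lemma~\ref{lem:span} gives $U=C+(p)$. Since $\lambda_a$ is injective on $C$, we are done.
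\end{proof}

For the remaining values of $a$, we first find a natural set of generators and then compare it with Notation~\ref{not:gens}.

\begin{notation}[$r_{k,n}$]
For $k\geq1$ and $n\geq4$, let
\[
r_{k,n}=e_kp_n-a(1-a)e_{k+n}-na\,p_{k+n}.
\]
\end{notation}

\begin{proposition}\label{prop:kera}
If $a\neq0,1$, then $\ker\lambda_a=(g,r_{1,4},r_{2,4})=(h_1,g,h_3)$.
\end{proposition}

\begin{proof}
Put $d=k+n$. By \eqref{eq:phi} and \eqref{eq:pn}, $\phi(e_kp_n)=z(1-z)\phi(e_d)+nz\,\phi(p_d)$. Therefore $\phi(r_{k,n})=\alpha_d+n\beta_d$, where
\[
\alpha_d=\bigl(z(1-z)-a(1-a)\bigr)\phi(e_d),\qquad\beta_d=(z-a)\phi(p_d).
\]
Both of these vanish at $z=a$, so $J=(g,r_{1,4},r_{2,4})$ is contained in $\ker\lambda_a$.

The space $\phi(J)$ is stable under $\ad u$, as $u=\phi(e_1)$. Since $z$ is central,
\[
[u,\alpha_d]=(d-1)\alpha_{d+1},\qquad[u,\beta_d]=d\,\beta_{d+1}.
\]
In particular $[u,\alpha_5+4\beta_5]=4(\alpha_6+5\beta_6)$, that is,
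\begin{equation}\label{eq:r15}
[e_1,r_{1,4}]\equiv4r_{1,5}.
\end{equation}
So $\phi(J)$ contains both $\alpha_6+5\beta_6$ and $\phi(r_{2,4})=\alpha_6+4\beta_6$. It follows that $\phi(J)$ contains $\alpha_d$ and $\beta_d$ for $d=6$, and then for all $d\geq6$. As $J\supseteq\ker\phi$, every $r_{k,n}$ lies in $J$. Lemma~\ref{lem:span} now gives $U=C+P+J$. Since $\lambda_a$ is injective on $C+P$, we conclude that $\ker\lambda_a=J$.

It remains to compare generators. Substituting the definitions of $p_4$ and $p_5$ gives $r_{1,4}=-h_1$. Next, \eqref{eq:red} gives
\begin{align*}
e_2^2&\equiv e_1e_3-e_4-p_4,& e_2e_3&\equiv e_1e_4-e_5-2p_5,\\
e_2e_4&\equiv e_1e_5-e_6-3p_6,& e_3^2&\equiv e_1e_5-2e_6-4p_6,
\end{align*}
and so
\begin{align*}
e_1^3e_3-e_1^2e_2^2&\equiv e_1^2e_4+e_1^2p_4,\\
e_2^3\equiv(e_1e_2-e_3)e_3-e_2e_4-e_2p_4&\equiv e_1^2e_4-2e_1p_5-e_2p_4-3e_1e_5+3e_6+7p_6.
\end{align*}
Inserting these and the formula for $e_3^2$ into $h_3$, we obtain
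\begin{align*}
\tfrac14h_3&\equiv e_1^2p_4+2e_1p_5+e_2p_4-a(1-a)\bigl(e_1e_5+(4a+3)e_6\bigr)-(20a^2+14a)p_6\\
&=e_1r_{1,4}+(4a+2)r_{1,5}+r_{2,4}.
\end{align*}
By \eqref{eq:r15}, $h_3-4r_{2,4}\in(g,r_{1,4})$. Hence $J=(h_1,g,h_3)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{The failure of the noetherian property}\label{sec:app}

The application needs only the material of Section~\ref{sec:prelim}.

\begin{proof}[Proof of Theorem~\ref{thm:app}]
Let $\mf g$ be $W_+$ or $W$, and let $K$ be the kernel of $\lambda_0$ on $U(\mf g)$. By Lemma~\ref{lem:sym}, $K$ is also the kernel of $\lambda_1$, and $\theta(K)=K$. So it suffices to show that $K$ is not finitely generated as a left ideal.

If $f\in K_d$, then $\phi(f)=zF(x,z)v^d$ for some polynomial $F$. Define a linear form $\chi$ on $K$ by setting $\chi(f)=F(0,0)$ on each $K_d$. Since
\[
\phi(e_kf)=z\,(x-(k-1)z)\,F(x-k,z)\,v^{d+k},
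\]
the form $\chi$ vanishes on $\mf gK$. But $p_n\in K$ and $\chi(p_n)=1$ for all $n\geq4$, by \eqref{eq:pn}. So the graded space $K/\mf gK$ is nonzero in infinitely many degrees. Any set that generates $K$ as a left ideal spans $K/\mf gK$, and must therefore be infinite.

Finally, $U(W)$ is a quotient of the enveloping algebra of the Virasoro algebra, so the latter is not noetherian on either side.
\end{proof}

\end{document}
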